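\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fat}{\operatorname{fat}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bk}{\mathbf{k}}

\title{Exact rates of minimax regret under entropy conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study prediction with square loss, random design and bounded responses,
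relative to a class $\F$ that need not contain the regression function. We prove
a sharp oracle inequality whose remainder is an entropy integral truncated at the
approximation error $\Delta$, for an estimator that does not know $\Delta$. For
every entropy bound, every sample size $n$ and every $\Delta$, this remainder
equals the worst-case minimax regret up to absolute constants. For entropy
$\eps^{-p}$ with $p>2$ the rate is $n^{-2/(2+p)}+\Delta^{1-2/p}n^{-1/p}$. In
particular, no estimator improves on $n^{-1/p}$ in the worst case, which answers
a question of Rakhlin, Sridharan and Tsybakov. Their logarithmic factor at $p=2$
is also necessary. We then show that entropy does not determine the regret of an
individual class. For H\"older classes of smoothness $s$ in dimension $d$, the
minimax regret is of order $n^{-2/\max(p+2,\,2p-1)}$ with $p=d/s$, so that
learning and estimation have the same rate exactly when $s\ge d/3$. Among classes
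whose entropy and fat-shattering dimension are of order $\eps^{-p}$, and whose
values avoid the ends of the response range, this rate is the fastest possible,
and every exponent between the two extremes occurs.
\end{abstract}

\section{Introduction}

Suppose that we observe $n$ independent copies $Z_i=(X_i,Y_i)$ of a random pair
$(X,Y)$ with unknown law $P$ on $\X\times[0,1]$. The risk of a predictor $f$ is
$L(f)=\E_{XY}(f(X)-Y)^2$. Write $\eta(x)=\E[Y\mid X=x]$, and let $\|\cdot\|$ be
the norm of $L_2(P_X)$. Given a class $\F$ of functions from $\X$ to $[0,1]$, set
\[
L^*=\inf_{f\in\F}L(f),\qquad \Delta_P=\inf_{f\in\F}\|f-\eta\|.
\]
The excess risk of an estimator $\hat f$ is then
$L(\hat f)-L^*=\|\hat f-\eta\|^2-\Delta_P^2$. Following Rakhlin, Sridharan and
Tsybakov \cite{RST}, we consider the \emph{$\Delta$-misspecified regret}
\[
V_n^\Delta(\F)=\inf_{\hat f}\ \sup_{P:\,\Delta_P\le\Delta}
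\bigl\{\E L(\hat f)-L^*\bigr\},\qquad 0\le\Delta\le1 .
\]
The infimum is over all estimators, including those with values outside $\F$.
The \emph{minimax regret} $V_n(\F)=V_n^1(\F)$ measures the difficulty of
distribution-free learning. Restricting the supremum to laws with $\eta\in\F$
gives the \emph{minimax risk} $W_n(\F)\le V_n^0(\F)$, which measures the
difficulty of estimation in a well-specified model.

The main result of \cite{RST} is an oracle inequality in terms of empirical
entropy. When the $\eps$-entropy is $O(\eps^{-p})$, it bounds $V_n(\F)$ by the
order $n^{-2/(2+p)}$ for $p<2$, $n^{-1/2}\log n$ for $p=2$, and $n^{-1/p}$ for
$p>2$. Only the first bound was shown to be optimal. For $p\ge2$ the lower bound
in \cite{RST} is $n^{-2/(2+p)}\vee n^{-1/(p-1)}$, and a lower bound of order
$n^{-1/p}$ for arbitrary estimators is posed there as an open problem.

We address two questions. The first is how large the regret can be under a given
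entropy bound. We answer it up to absolute constants, for all $n$ and $\Delta$
and with no regularity assumption on the bound. The upper bound comes from a new
oracle inequality, which improves those of \cite{RST}, by a power of $n$ at
intermediate values of $\Delta$. The lower bound solves the open problem.

The second question is whether this worst-case rate is the rate of \emph{every}
class of the given size, as happens for the minimax risk. It is not. For $p>2$
we find the whole interval of possible exponents. Its fast end is attained by
H\"older classes, and also by the class used for the lower bound in \cite{RST}.

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:main} describes the
estimator and states the main results, and Section~\ref{sec:approx} examines the
dependence on $\Delta$. The lower bounds are stated in Section~\ref{sec:lower}.
Sections~\ref{sec:compare} and~\ref{sec:history} relate the results to earlier
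work. The proofs occupy Sections~\ref{sec:proofs}--\ref{sec:prooflower} and the
Appendix.

\section{Notation}\label{sec:notation}

For $S=(x_1,\dots,x_m)\in\X^m$, let
$d_S^2(f,g)=m^{-1}\sum_{i=1}^m(f(x_i)-g(x_i))^2$. We denote by $\cH_S(\rho)$ the
logarithm of the least number of closed $d_S$-balls of radius $\rho$ that cover
$\F$, the centres being arbitrary functions from $\X$ to $[0,1]$. Let
$\cH_2(\F,\rho)$ be the supremum of $\cH_S(\rho)$ over all finite $S$, and let
$\cH_\infty(\F,\rho)$ be the entropy in the supremum norm on $\X$. Thus
$\cH_S\le\cH_2\le\cH_\infty$. We write $S_t=(X_1,\dots,X_t)$.

For a non-increasing function $H:(0,1]\to[0,\infty)$ define
$\eps_n=\sup\{\rho\in(0,1]:n\rho^2\le H(\rho)\}$, with $\sup\emptyset=0$, and
\begin{equation}\label{eq:psi}
\psi_n(H,\Delta)=\eps_n^2+\int_0^{\eps_n}
\min\Bigl\{\Delta,\sqrt{H(\rho)/n}\Bigr\}\,d\rho .
\end{equation}
This quantity is non-decreasing in $H$ and in $\Delta$. If $H\ge1$, then
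$\eps_n^2\ge1/n$.

The class $\F$ \emph{$\gamma$-shatters} $x_1,\dots,x_N$ if there are levels
$w_1,\dots,w_N$ such that, for every $\omega\in\{0,1\}^N$, some $f_\omega\in\F$
satisfies $(2\omega_i-1)(f_\omega(x_i)-w_i)\ge\gamma$ for all $i$. The
fat-shattering dimension $\fat_\gamma(\F)$ is the supremum of such $N$.

The letters $c,C$ denote positive constants that may change from line to line.
They are absolute unless stated otherwise. We use $|\cdot|$ for the Euclidean
norm and for cardinality, and $\sigma_i$ for independent uniform signs. As in
\cite{RST}, we assume the usual conditions under which the estimators and
covering numbers below are measurable.

\section{Main results}\label{sec:main}

The estimator is built in three steps. We form nets at all scales on a sample
that \emph{includes the test point}, predict the labels of this sample
sequentially, and average over orderings and sample sizes.

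\emph{Step 1.} Fix $S=(x_1,\dots,x_m)$. For an integer $k\ge0$, let $e_k$ be the
least radius for which at most $\exp(2^k)$ balls cover $\F$ in $d_S$. It is
attained by compactness, and $1/2\ge e_0\ge e_1\ge\cdots$. Let $G_k$ be a
corresponding set of centres, and let $\pi_kf$ be a point of $G_k$ nearest to
$f$. We make these choices independently of the ordering of $S$. Put
$j=\min\{k:me_k^2\le2^k\}$ and $\bar k=\lceil\log_2m\rceil\ge j$, and define
\[
B_K=2^j+\sum_{k=j}^{K-1}e_k\sqrt{m2^k},\qquad j\le K\le\bar k .
\]

\emph{Step 2.} Consider the finite set
$T=\{(K,\pi_Kf):j\le K\le\bar k,\ f\in\F\}$. For $\mu\in[0,1]$ and
$a\in[-1,1]$, let $\chi_i(\mu,a)\in\R^T$ have coordinates
\[
\chi_i(\mu,a)_{K,g}=2a\,(g(x_i)-\mu)-\tfrac12(g(x_i)-\mu)^2 .
\]
Define functions on $\R^T$ by backward induction:
\[
\Phi_m(R)=\max_{(K,g)\in T}\{R_{K,g}-15B_K\},\qquad
\Phi_{i-1}(R)=\max_{\mu\in[0,1]}\E\,\Phi_i\bigl(R+\chi_i(\mu,\sigma_i)\bigr).
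\]
Start from $R_0=0$. In round $i$, the forecast $\hat y_i$ is the least
$\mu\in[0,1]$ such that
\begin{equation}\label{eq:equalize}
\Phi_i\bigl(R_{i-1}+\chi_i(\mu,1)\bigr)=\Phi_i\bigl(R_{i-1}+\chi_i(\mu,-1)\bigr).
\end{equation}
We show in the Appendix that a solution exists. The label $y_i$ is then revealed,
and we set $R_i=R_{i-1}+\chi_i(\hat y_i,y_i-\hat y_i)$.

\emph{Step 3.} Given $m-1$ labelled points $z_1,\dots,z_{m-1}$ and an unlabelled
point $x$, arrange the $m$ items in any order and run Step 2 until the forecast
for $x$ is issued. Let $\hat f_m(x;z_1,\dots,z_{m-1})$ be the average of this
forecast over the $m!$ orders. With $\hat f_t=\hat f_t(\cdot\,;Z_1,\dots,Z_{t-1})$,
our estimator is
\begin{equation}\label{eq:est}
\hat f=\frac1{|I|}\sum_{t\in I}\hat f_t,\qquad I=\{t\in\mathbb N:n/2<t\le n\}.
\end{equation}
It depends only on $\F$ and the data. We make no claim of computational
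efficiency.

\begin{theorem}\label{th:oracle}
Let $\F$ be any class of functions from $\X$ to $[0,1]$. For every $P$, every
$n\ge1$ and every $\delta\in(0,1)$, the estimator \eqref{eq:est} satisfies, with
probability at least $1-\delta$,
\[
L(\hat f)\le\inf_{f\in\F}L(f)
+C\Bigl(\psi_n(\cH_{S_n},\Delta_P)+\frac{\log(2/\delta)}n\Bigr).
\]
\end{theorem}

\begin{remark}
For every $\eps\in(0,1]$ and $\alpha\in[0,\eps]$,
\[
\psi_n(H,\Delta)\le2\Bigl(\frac{H(\eps)}n+\alpha
+\frac1{\sqrt n}\int_\alpha^\eps\sqrt{H(\rho)}\,d\rho\Bigr).
\]
To see this, note that $H\ge n\eps_n^2$ on $(0,\eps_n)$ and treat the cases
$\eps\ge\eps_n$ and $\eps<\eps_n$ separately. Hence, under any entropy bound, our
remainder is at most a constant times that of \cite[Theorem~1]{RST}. It contains
neither the localization radius nor the $\log\log n$ term that appear there. It
involves only the entropy of the observed sample, and it decreases as the
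approximation error decreases.
\end{remark}

The next theorem shows that no better bound can be deduced from an entropy
condition.

\begin{theorem}\label{th:exact}
Let $H:(0,1]\to[2,\infty)$ be non-increasing. For all $n\ge1$ and
$\Delta\in[0,1]$,
\[
c\,\psi_n(H,\Delta)\le\sup_{\F:\ \cH_2(\F,\cdot)\le H}V_n^\Delta(\F)
\le C\,\psi_n(H,\Delta),
\]
where the supremum is over classes on arbitrary domains and $c,C$ are absolute
constants.
\end{theorem}

Thus estimation costs $\eps_n^2$, and misspecification adds the integral in
\eqref{eq:psi}. For $H(\rho)=2\rho^{-p}$ and $\Delta=1$ the rate is
$n^{-1/2}\log n$ when $p=2$, and $n^{-1/p}$ when $p>2$.

We now turn to individual classes. In the rest of this section the constants may
depend on the class, but not on $n$.

\begin{definition}
A class $\F$ has \emph{order $p>0$} if its functions take values in $[1/4,3/4]$
and, for some $A$, we have $\cH_2(\F,\rho)\le A\rho^{-p}$ for all $\rho\le1$ and
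$\fat_\rho(\F)\ge\rho^{-p}/A$ for all small $\rho$.
\end{definition}

We consider two examples. For $s>0$, let $\ell$ be the largest integer less than
$s$. The H\"older class $\Sigma(s,d)$ consists of the functions
$f:[0,1]^d\to[0,1]$ whose partial derivatives up to order $\ell$ are bounded by
1, those of order $\ell$ being $(s-\ell)$-H\"older with constant 1. Here $p=d/s$.
The second example is the class of \cite[Theorem~7]{RST},
\[
\mathcal B_p=\bigl\{f:\mathbb N\to[0,1]:\ |f(i)-1/2|\le i^{-1/p}/2
\text{ for all }i\ge1\bigr\}.
\]
Both satisfy $\cH_\infty(\F,\rho)\le A\rho^{-p}$; see \cite{KT} and the proof of
\cite[Theorem~7]{RST}. In both, the functions with values in $[1/4,3/4]$ form a
class of order $p$, as one sees by adding disjoint bumps of height $\pm\rho$ to
the constant $1/2$. Set
\[
\nu=\max\{p+2,\ 2p-1\}.
\]

\begin{theorem}\label{th:holder}
Let $p>0$.
\begin{enumerate}
\item[(i)] Every class of order $p$ satisfies $W_n(\F)\asymp n^{-2/(2+p)}$ and
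$V_n(\F)\ge cn^{-2/\nu}$.
\item[(ii)] If $\F=\mathcal B_p$, or $\F=\Sigma(s,d)$ with $p=d/s$, then
$V_n(\F)\asymp n^{-2/\nu}$. In particular,
\[
V_n(\Sigma(s,d))\asymp
\begin{cases}
n^{-2s/(2s+d)},& s\ge d/3,\\
n^{-2s/(2d-s)},& s<d/3 .
\end{cases}
\]
\end{enumerate}
\end{theorem}

The entropy bound alone suggests that misspecification becomes costly at $s=d/2$,
with rate $n^{-s/d}$ below that threshold. The true threshold is $s=d/3$, and the
true rate is faster than $n^{-s/d}$ for all $s<d/2$.

\begin{theorem}\label{th:range}
Let $p>2$. A class of order $p$ with $V_n(\F)\asymp n^{-\beta}$ exists if and
only if
\[
\frac1p\le\beta\le\min\Bigl\{\frac2{p+2},\ \frac2{2p-1}\Bigr\}.
\]
\end{theorem}

We do not give a formula for $V_n(\F)$ that is valid for each individual class.
Theorem~\ref{th:range} shows that no such formula can depend only on the orders
of the entropy and of the fat-shattering dimension.

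\section{Dependence on the approximation error}\label{sec:approx}

For polynomial entropy, Theorem~\ref{th:exact} describes the whole transition
from estimation to learning.

\begin{theorem}\label{th:delta}
Let $p>0$ and $A\ge2$. With constants depending only on $p$ and $A$, uniformly in
$n\ge1$ and $\Delta\in[0,1]$,
\[
\sup_{\F:\ \cH_2(\F,\rho)\le A\rho^{-p}}V_n^\Delta(\F)\asymp
\begin{cases}
n^{-2/(2+p)},& p<2,\\
n^{-1/2}\log(e+n^{1/4}\Delta),& p=2,\\
n^{-2/(2+p)}+\Delta^{1-2/p}\,n^{-1/p},& p>2 .
\end{cases}
\]
The estimator \eqref{eq:est} attains these rates without knowing $p$, $A$ or
$\Delta$.
\end{theorem}

For $p>2$, the bound of \cite[Theorem~5]{RST} is
$n^{-2/(2+p)}+\min\{\Delta^2,n^{-1/p}\}$. It exceeds the optimal rate by a power
of $n$ whenever $\Delta=n^{-a}$ with $0<a<1/(2+p)$. For $p=2$ that bound is
$n^{-1/2}\log n$ for all $\Delta$, whereas the optimal rate has no logarithm when
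$\Delta\le n^{-1/4}$.

\section{Lower bounds}\label{sec:lower}

The lower bound in Theorem~\ref{th:exact} is attained by one class of linear
functions, for all $n$ and $\Delta$ at once. For $k\ge0$, let $h_k$ be the
largest power of 2 not exceeding $H(2^{-k})$. Put
$\cK=\{0\}\cup\{k\ge1:h_k>h_{k-1}\}$ and $M_k=2^{h_k/2}$. On
$\X=\prod_{k\in\cK}[-1,1]^{M_k}$, let $\F_H$ consist of the functions
\[
f_\theta(x)=\frac12+\frac18\sum_{k\in\cK}2^{-k}x_{k,\theta_k},\qquad
\theta_k\in\{1,\dots,M_k\}.
\]
They take values in $[1/4,3/4]$.

\begin{theorem}\label{th:FH}
Let $H:(0,1]\to[2,\infty)$ be non-increasing. Then $\cH_\infty(\F_H,\cdot)\le H$,
and $V_n^\Delta(\F_H)\ge c\,\psi_n(H,\Delta)$ for all $n\ge1$ and
$\Delta\in[0,1]$.
\end{theorem}

So Theorem~\ref{th:exact} remains true with $\cH_\infty$ in place of $\cH_2$. Our
second lower bound applies to any class that shatters a large set.

\begin{theorem}\label{th:fat}
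Let the functions of $\F$ take values in $[1/4,3/4]$. If
$\fat_\gamma(\F)\ge160\,n/\sqrt\gamma$ for some $\gamma>0$, then
$V_n(\F)\ge\gamma/2048$.
\end{theorem}

Both theorems are proved in Section~\ref{sec:prooflower}.

\section{Comparison with the bounds for aggregation-of-leaders}\label{sec:compare}

Table~\ref{tab} compares the bounds on $V_n(\F)$ in \cite{RST}, whose upper bound
is for the aggregation-of-leaders estimator, with the exact rates.

\begin{table}[ht]
\centering
\caption{Minimax regret for entropy of order $\eps^{-p}$}\label{tab}
\medskip
\begin{tabular}{lllll}
\hline
Regime & Upper, \cite{RST} & Lower, \cite{RST} & Worst class & H\"older, $\mathcal B_p$\\
\hline
$p<2$ & $n^{-2/(2+p)}$ & $n^{-2/(2+p)}$ & $n^{-2/(2+p)}$ & $n^{-2/(2+p)}$\\
$p=2$ & $n^{-1/2}\log n$ & $n^{-1/2}$ & $n^{-1/2}\log n$ & $n^{-1/2}$\\
$2<p\le3$ & $n^{-1/p}$ & $n^{-2/(2+p)}$ & $n^{-1/p}$ & $n^{-2/(2+p)}$\\
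$3<p\le4$ & $n^{-1/p}$ & $n^{-2/(2+p)}$ & $n^{-1/p}$ & $n^{-2/(2p-1)}$\\
$p>4$ & $n^{-1/p}$ & $n^{-1/(p-1)}$ & $n^{-1/p}$ & $n^{-2/(2p-1)}$\\
\hline
\end{tabular}
\end{table}

The three exponents in the last row have a common informal explanation. Suppose
that $N=\gamma^{-p}$ points are $\gamma$-shattered and carry fixed binary labels.
The best function in $\F$ gains about $\gamma$ over the constant $1/2$. An
estimator that may leave $\F$ can compensate by remembering labels. Under the
uniform design it gains $n/N$, and the balance $\gamma=n/N$ gives $n^{-1/(p-1)}$.
In Theorem~\ref{th:fat} we add about $n$ hidden points of mass about $1/n$ whose
labels are pure noise. A remembered label is then informative only with
probability about $n/N$. The gain drops to $(n/N)^2$, which leads to
$n^{-2/(2p-1)}$. For $\F_H$ the design is spread over so many points that
remembering labels is of no use. The gain is negligible as long as $n$ is a small
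multiple of the entropy $\gamma^{-p}$, and we arrive at $n^{-1/p}$.

The improvement for small $\Delta$ has a different source. Least squares over a
cell of $\F$ fits the noise at all scales. Our forecaster competes with nets of
every resolution, and stopping at resolution $\alpha$ costs only
$\alpha\Delta+\alpha^2$. The relevant $\alpha$ may be far below $\eps_n$, where
an empirical net need not be a net in $L_2(P_X)$. This is why the test point is
included in Step~1.

\section{Historical remarks and comparison with previous work}\label{sec:history}

The balance $n\eps^2\asymp H(\eps)$ for well-specified models is classical; see
Yang and Barron \cite{YB}. For misspecified models, the closest work is
\cite{RST}, where global entropy at a coarse scale is combined with chaining
inside the cells. That idea goes back to Cesa-Bianchi and Lugosi \cite{CBL}, and
it is also present in our Step~1. Liang, Rakhlin and Sridharan \cite{LRS}
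recovered the rates of \cite{RST} for the star estimator of Audibert \cite{Aud}
by means of offset Rademacher averages. Related bounds are due to Mendelson
\cite{Men} and to Kanade, Rebeschini and Va\v{s}kevi\v{c}ius \cite{KRV}. To our
knowledge, these works do not give the dependence on $\Delta$ in
Theorem~\ref{th:delta}.

The tools behind Theorem~\ref{th:oracle} are largely known. The backward
induction and its offset analysis follow Rakhlin and Sridharan \cite{RS}, with
comparator-dependent penalties as in \cite{FRS}. An explicit chaining forecaster
was given by Gaillard and Gerchinovitz \cite{GG}. The passage from leave-one-out
bounds to expected risk is found in \cite{HLW,FW}; see \cite{GQ} for recent
results on finite classes. The combination of a forward and a backward martingale
is due to Aden-Ali, Cherapanamjeri, Shetty and Zhivotovskiy \cite{ACSZ}. A
negative quadratic term is used for deviation bounds in \cite{HZC}.

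Lower bounds of order $n^{-1/p}$ were known for estimators with values in $\F$
\cite{RST} and, with sequential complexities, for online prediction \cite{RS}.
Jia, Polyanskiy and Rakhlin \cite{JPR} give lower bounds on offset Rademacher
averages. Theorem~\ref{th:holder} shows that such bounds do not transfer to
$V_n(\F)$ class by class. Theorem~\ref{th:FH} uses the second moment argument of
sparse signal detection \cite{IS} at many scales simultaneously. The benefit of
remembering labels is visible in the proof of \cite[Theorem~7]{RST}, and it is
central to agnostic classification with deterministic labels \cite{BU,BHMS}. We
have not found the noisy hidden points of Theorem~\ref{th:fat}, or the exponent
$2/(2p-1)$, in earlier work on this problem.

\section{Proofs of Theorems \ref{th:exact}--\ref{th:delta}}\label{sec:proofs}

We use two auxiliary lemmas. The first is proved at the end of
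Section~\ref{sec:prooforacle}.

\begin{lemma}\label{lem:finite}
For a finite class $\F$, the predictor $\hat f_{n+1}$ of Step 3 satisfies, for
every $P$ and every $f\in\F$,
\[
\E\Bigl[L(\hat f_{n+1})-L(f)+\tfrac14\|\hat f_{n+1}-f\|^2\Bigr]
\le C\,\frac{1+\log|\F|}n .
\]
\end{lemma}

\begin{lemma}\label{lem:fano}
Suppose that $f_1,\dots,f_M\in\F$ take values in $[1/4,3/4]$ and that, for some
$S$, $\rho\le d_S(f_a,f_b)\le\rho'$ whenever $a\ne b$. If
$\log M\ge11n\rho'^2+2$, then $W_n(\F)\ge\rho^2/8$.
\end{lemma}

\begin{proof}
Let $X$ be uniform on $S$ and $Y$ be Bernoulli with mean $f_a(X)$. The Kullback
divergences between the $M$ laws of the sample are at most $16n\rho'^2/3$. By
Fano's inequality, every test errs with average probability at least $1/2$. An
error of the minimum distance test entails a loss of at least $\rho^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
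Integrate the tail bound of Theorem~\ref{th:oracle}, and use the monotonicity of
$\psi_n$ and the inequality $\psi_n(H,\Delta)\ge1/n$. This gives the upper bound.
The lower bound is Theorem~\ref{th:FH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:delta}]
For $H(\rho)=A\rho^{-p}$ we have $\eps_n=1\wedge(A/n)^{1/(2+p)}$. If
$\Delta\le\eps_n$, then $\psi_n\asymp\eps_n^2$. Otherwise, with
$\rho_0=(A/(n\Delta^2))^{1/p}<\eps_n$,
\[
\psi_n(H,\Delta)=\eps_n^2+\Delta\rho_0
+\sqrt{A/n}\int_{\rho_0}^{\eps_n}\rho^{-p/2}\,d\rho .
\]
Evaluate the integral and apply Theorem~\ref{th:exact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:holder}(i)]
The upper bound on $W_n$ follows from Theorem~\ref{th:delta}. For the lower
bound, let $\gamma=\kappa n^{-1/(2+p)}$ with a small constant $\kappa$, and take
a $\gamma$-shattered set $S$ of size $N\ge\gamma^{-p}/A$. The Varshamov--Gilbert
bound \cite[Lemma~2.9]{Tsy} provides, for $N\ge8$, at least $2^{N/8}$ patterns at
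mutual Hamming distance at least $N/8$. The corresponding functions are
$\gamma/\sqrt2$-separated in $d_S$. For a large constant $\Gamma$, depending only
on $A$ and $p$, the class is covered by at most $2^{N/16}$ balls of radius
$\Gamma\gamma$. One ball therefore contains at least $2^{N/16}$ of these
functions. Since $n\gamma^2\le A\kappa^{2+p}N$, Lemma~\ref{lem:fano} applies for
small $\kappa$ and gives $W_n(\F)\ge\gamma^2/16$.

This also proves the bound on $V_n$ for $p\le3$. For $p>3$, apply
Theorem~\ref{th:fat} with $\gamma=\kappa n^{-2/(2p-1)}$ and $\kappa$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:holder}(ii)]
The lower bound follows from part (i), since $V_n$ is monotone in the class. We
prove the upper bound for samples of size $2n$, which suffices. Constants may
depend on the class.

\emph{A decomposition.} Both classes have the following property. For each
$k\ge0$ there are a partition $\Pi_k$ of $\X$ into at most $C2^{kp}$ cells and a
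vector-valued map $\phi_k$ with $|\phi_k|\le1$ such that, whenever $f,f'\in\F$
and $\|f-f'\|_\infty\le2^{-j}$,
\begin{equation}\label{eq:decomp}
f-f'=\sum_{k\ge j}u_k,\qquad
u_k=\langle b_{k,Q},\phi_k\rangle\ \text{ on each }Q\in\Pi_k,\qquad
|b_{k,Q}|\le C2^{-k}.
\end{equation}
Indeed, let $u=f-f'$. For $\mathcal B_p$, let $\Pi_k$ consist of the singletons
$\{i\}$ with $i\le2^{kp}$ and one remaining cell, and let $\phi_k=1$. Take
$u_j=u\one\{i\le2^{jp}\}$, and $u_k=u\one\{2^{(k-1)p}<i\le2^{kp}\}$ for $k>j$.
For $\Sigma(s,d)$, let $\Pi_k$ consist of the dyadic cubes of side
$2^{-\lceil k/s\rceil}$. Let $T_ku$ equal, on each cube, the Taylor polynomial of
$u$ of degree $\ell$ at its centre. Then $\|u-T_ku\|_\infty\le C2^{-k}$. Take
$u_j=T_ju$, and $u_k=T_ku-T_{k-1}u$ for $k>j$. On each cube of $\Pi_k$, the
function $u_k$ is a polynomial bounded by $C2^{-k}$. Let $\phi_k$ be a fixed
multiple of the vector of monomials in the rescaled coordinates of the cube. Then
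\eqref{eq:decomp} follows from the equivalence of norms on polynomials of degree
at most $\ell$.

\emph{A pilot estimator.} Let $j\le K$ be the least integers with
$2^j\ge n^{1/(2+p)}$ and $2^K\ge n^{2/\nu}$. Let $\F_0\subset\F$ be a
$2^{-j}$-net in the supremum norm with $\log|\F_0|\le C2^{jp}$. Let $\tilde f$ be
the predictor of Lemma~\ref{lem:finite} for $\F_0$, computed from the first half
of the sample. Fix $f\in\F$ and write $f=f_0+u$, where $f_0\in\F_0$ and
$\|u\|_\infty\le2^{-j}$. Set $R=Y-\tilde f(X)\in[-1,1]$. Expanding the squares
and using $2\langle\tilde f-f_0,u\rangle\le\frac14\|\tilde f-f_0\|^2+4\|u\|^2$,
we obtain, for any function $\hat u$,
\begin{equation}\label{eq:pilot}
L(\tilde f+\hat u)-L(f)\le
\Bigl[L(\tilde f)-L(f_0)+\tfrac14\|\tilde f-f_0\|^2\Bigr]+3\|u\|^2+J,
\end{equation}
where $J=2\E_{XY}[Ru(X)]-2\E_{XY}[R\hat u(X)]+\|\hat u\|^2$. By
Lemma~\ref{lem:finite}, the first two terms have expectation at most
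$Cn^{-2/(2+p)}$. It remains to choose $\hat u$ with $\E J\le Cn^{-2/\nu}$. From
now on we condition on the first half of the sample.

\emph{The correction.} Let $(X_i,R_i)$, $i\le n$, be the inputs and residuals of
the second half. For $j\le k\le K$ put $\tau_k=1\vee n2^{-kp}$ and
$\kappa_k=1\vee(2^{kp}/n)$. For $Q\in\Pi_k$, let $N_Q$ be the number of $X_i$ in
$Q$, and define
\[
v_k(x)=\frac1{N_Q+\tau_k}\sum_{i:\,X_i\in Q}R_i\langle\phi_k(X_i),\phi_k(x)\rangle,
\qquad x\in Q .
\]
We take $\hat u=\sum_{k=j}^K\beta_kv_k$ with
$\beta_k=c_0(4^{-k}\kappa_k\tau_k)^{1/3}$, where $c_0$ is a small constant.

Discard the cells of probability zero. Write $P_Q=P_X(Q)$,
$m_Q=\E_{XY}[R\phi_k(X)\mid X\in Q]$ and
\[
g_k=\sum_{Q\in\Pi_k}P_Q|m_Q|^2\,\E\frac{N_Q}{N_Q+\tau_k}.
\]
Conditioning on $N_Q$ gives
\begin{equation}\label{eq:moments}
\E\,\E_{XY}[Rv_k(X)]=g_k,\qquad
\E\|v_k\|^2\le\sum_QP_Q\,\E\frac{N_Q^2|m_Q|^2+N_Q}{(N_Q+\tau_k)^2}
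\le g_k+\frac1{\tau_k}.
\end{equation}
If $N'$ is binomial with parameters $n-1$ and $P_Q$, then by Jensen's inequality
\[
\E\frac{N_Q}{N_Q+\tau_k}=nP_Q\,\E\frac1{N'+1+\tau_k}\ge\frac{nP_Q}{nP_Q+2\tau_k}.
\]
The Cauchy--Schwarz inequality now yields
$(\sum_QP_Q|m_Q|)^2\le g_k(1+2\tau_k|\Pi_k|/n)\le C\kappa_kg_k$. Set
$r_k=(4^{-k}\kappa_k)^{2/3}\tau_k^{-1/3}$, so that
$4^{-k}\kappa_k/\beta_k=r_k/c_0$ and $\beta_k^2/\tau_k=c_0^2r_k$. By
\eqref{eq:decomp},
\[
2\E_{XY}[Ru_k(X)]\le C2^{-k}\sqrt{\kappa_kg_k}\le\beta_kg_k+Cr_k/c_0 .
\]
The levels $k>K$ contribute at most $C2^{-K}$. By \eqref{eq:moments} and the
Minkowski and Cauchy--Schwarz inequalities,
\[
\E\|\hat u\|^2\le2\Bigl(\sum_k\beta_k\Bigr)\sum_k\beta_kg_k
+2c_0^2\Bigl(\sum_k\sqrt{r_k}\Bigr)^2 .
\]
If $\sum_k\beta_k\le1/2$, the terms in $g_k$ have a non-positive total, and
\begin{equation}\label{eq:J}
\E J\le C2^{-K}+\frac C{c_0}\Bigl(\sum_{k=j}^K\sqrt{r_k}\Bigr)^2 .
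\end{equation}

\emph{Summation over the levels.} When $2^{kp}\le n$, we have
$r_k=(2^{k(p-4)}/n)^{1/3}$ and $\beta_k\le c_02^{-(k-j)(p+2)/3}$. For $p<4$,
these $r_k$ decrease geometrically from $r_j\le n^{-2/(2+p)}$. For $p\ge4$, there
are $O(\log n)$ of them, each at most $n^{-4/(3p)}$, and $4/(3p)>2/\nu$ because
$2\nu\ge3p+1$.

When $2^{kp}>n$, we have $r_k=(2^{k(p-2)}/n)^{2/3}$ and
$\beta_k=c_0\sqrt{r_k}$. For $p>2$, these $r_k$ increase geometrically. For
$p\le2$, only $k=K$ can occur. In both cases the last term satisfies
$r_K\le Cn^{4(p-2)/(3\nu)-2/3}\le Cn^{-2/\nu}$, because $\nu\ge2p-1$.

Thus $\sum_k\sqrt{r_k}\le Cn^{-1/\nu}$ and $\sum_k\beta_k\le Cc_0$. Choose $c_0$
so that the latter is at most $1/2$. Then \eqref{eq:pilot} and \eqref{eq:J} prove
the claim for $\tilde f+\hat u$. Truncating this estimator to $[0,1]$ does not
increase its risk.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:range}]
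Necessity follows from Theorems~\ref{th:holder}(i) and~\ref{th:delta}.
Conversely, let $1/p\le\beta\le2/\nu$, so that $2<1/\beta\le p$. Let $\F_1$ be
the set of functions in $\mathcal B_p$ with values in $[1/4,3/4]$, and let
$\F_2=\F_H$ with $H(\rho)=2\rho^{-1/\beta}$. Then $V_n(\F_1)\le Cn^{-\beta}$ by
Theorem~\ref{th:holder}, and $V_n(\F_2)\asymp n^{-\beta}$ by
Theorems~\ref{th:exact} and~\ref{th:FH}. On the product of the two domains, let
$\F_i$ act on the $i$th coordinate, and put $\F=\F_1\cup\F_2$. This class has
order $p$. Holding the first coordinate fixed shows that
$V_n(\F)\ge V_n(\F_2)$. For the upper bound, compute estimators for $\F_1$ and
$\F_2$ on half of the sample, and combine them on the other half by
Lemma~\ref{lem:finite}. This gives $V_{2n}(\F)\le\max_iV_n(\F_i)+C/n$.
\end{proof}

\section{Proof of Theorem \ref{th:oracle}}\label{sec:prooforacle}

We begin with deterministic bounds on a fixed sample $S=(x_1,\dots,x_m)$, in the
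notation of Steps 1 and 2. The first is proved in the Appendix.

\begin{lemma}\label{lem:online}
For all labels $y_1,\dots,y_m\in[0,1]$ and all $(K,g)\in T$,
\[
\sum_{i=1}^m\Bigl[(\hat y_i-y_i)^2-(g(x_i)-y_i)^2
+\tfrac12(\hat y_i-g(x_i))^2\Bigr]\le15B_K .
\]
\end{lemma}

\begin{lemma}\label{lem:integral}
Let $\Delta\in[0,1]$, and let $K$ be the least integer $K\ge j$ with
$2^K\ge m\Delta^2$. Then $K\le\bar k$ and
\[
B_K/m+\Delta e_K+e_K^2\le C\bigl(\psi_m(\cH_S,\Delta)+1/m\bigr).
\]
\end{lemma}

\begin{proof}
We have $K\le\bar k$ since $\Delta\le1$. Next, $e_K^2\le2^j/m\le B_K/m$.
Considering $K=j$ and $K>j$ separately, we also get
$\Delta e_K\le e_K\sqrt{2^K/m}\le\sqrt2B_K/m$. It remains to bound $B_K/m$.

Let $\eps_m$ be the radius associated with $\cH_S$. By the definition of $e_k$,
\begin{equation}\label{eq:inverse}
\rho<e_k\quad\Longrightarrow\quad\cH_S(\rho)>2^k .
\end{equation}
If $j\ge1$, then $\rho=\sqrt{2^{j-1}/m}<e_{j-1}$, and \eqref{eq:inverse} gives
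$\rho\le\eps_m$. Hence $2^j/m\le2\eps_m^2+1/m$ in all cases. If $\rho<e_j$, then
$\cH_S(\rho)>2^j>m\rho^2$, so that $e_j\le\eps_m$. Finally, $2^k<m\Delta^2$ for
$j\le k<K$. Using \eqref{eq:inverse} and summing a geometric series,
\[
\sum_{k=j}^{K-1}e_k\sqrt{\frac{2^k}m}
=\int_0^{e_j}\sum_{k=j}^{K-1}\one\{\rho<e_k\}\sqrt{\frac{2^k}m}\,d\rho
\le4\int_0^{\eps_m}\min\Bigl\{\Delta,\sqrt{\cH_S(\rho)/m}\Bigr\}d\rho .\qedhere
\]
\end{proof}

Let $z_i=(x_i,y_i)$, and let $\tilde y_i=\hat f_m(x_i;(z_l)_{l\ne i})$. This is
the average, over all orders, of the forecast for item $i$. The left side in
Lemma~\ref{lem:online} is convex in the forecasts, and $T$ and $B_K$ do not
depend on the order. So the lemma also holds with $\tilde y_i$ in place of
$\hat y_i$. Fix $f\in\F$ and take $g=\pi_Kf$. We have
\[
\tfrac14(\tilde y-f)^2\le\tfrac12(\tilde y-g)^2+\tfrac12(g-f)^2,\qquad
(g-y)^2-(f-y)^2=(g-f)^2+2(y-f)(f-g).
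\]
It follows that
\begin{align}
\Lambda&:=\frac1m\sum_{i=1}^m\Bigl[(\tilde y_i-y_i)^2-(f(x_i)-y_i)^2
+\tfrac14(\tilde y_i-f(x_i))^2\Bigr]\notag\\
&\le\frac{15B_K}m+\frac32e_K^2
+\frac2m\sum_{i=1}^m(y_i-f(x_i))\,(f-\pi_Kf)(x_i).\label{eq:loo}
\end{align}

We now return to the random sample. Let $\Delta=\Delta_P$ and $u=\log(4/\delta)$,
and fix $f\in\F$ with $L(f)\le L^*+1/n$. Denote by $\Lambda_t$ the value of
$\Lambda$ for the sample $Z_1,\dots,Z_t$. We use four events, each of probability
at least $1-e^{-u}$.

\emph{From the risk to $\Lambda_t$.} Put $\lambda=1/40$ and
\[
\ell_t=(\hat f_t(X_t)-Y_t)^2-(f(X_t)-Y_t)^2,\quad
q_t=(\hat f_t(X_t)-f(X_t))^2,\quad w_t=\ell_t+\lambda\ell_t^2 .
\]
Then $|\ell_t|\le1$ and $\ell_t^2\le4q_t$. Since $e^{x-x^2}\le1+x$ for
$|x|\le1/2$,
\[
\E[e^{-\lambda w_t}\mid Z_1,\dots,Z_{t-1}]
\le\exp\{-\lambda(L(\hat f_t)-L(f))\}.
\]
Iterating and applying Markov's inequality, we obtain the first event,
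\[
\sum_{t\in I}(L(\hat f_t)-L(f))\le\sum_{t\in I}w_t+40u .
\]
Let $\G_t$ be generated by the unordered sample $\{Z_1,\dots,Z_t\}$ and by
$Z_{t+1},\dots,Z_n$. Then $\G_t\subset\G_{t-1}$, and $w_t$ is
$\G_{t-1}$-measurable because $\hat f_t$ is symmetric in its training points. By
exchangeability, $\E[\ell_t+q_t/4\mid\G_t]=\Lambda_t$. Moreover,
\[
w_t+\lambda w_t^2\le\ell_t+4\lambda\bigl(1+(1+\lambda)^2\bigr)q_t\le\ell_t+q_t/4 .
\]
Since $e^x\le1+x+x^2$ for $x\le1$, we get
$\E[e^{\lambda w_t}\mid\G_t]\le e^{\lambda\Lambda_t}$. Iterating in reverse time
gives the second event, $\sum_{t\in I}w_t\le\sum_{t\in I}\Lambda_t+40u$. On these
two events, by convexity of $L$,
\begin{equation}\label{eq:tobatch}
L(\hat f)-L(f)\le\frac1{|I|}\sum_{t\in I}\Lambda_t+\frac{160u}n .
\end{equation}

\emph{The last term of \eqref{eq:loo}.} On the sample $S_t$, choose $K$ as in
Lemma~\ref{lem:integral}, and write $v_t=f-\pi_Kf$ and $\alpha_t=e_K$. These
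depend only on the inputs, and $d_{S_t}(v_t,0)\le\alpha_t$. We split
$Y_i-f(X_i)$ into $(\eta-f)(X_i)$ and $\xi_i=Y_i-\eta(X_i)$.

A random variable $\zeta\in[0,1]$ satisfies $\E e^\zeta\le e^{2\E\zeta}$. This
gives the third event, $d_{S_n}^2(\eta,f)\le2\|\eta-f\|^2+u/n\le2\Delta^2+3u/n$.
Since $d_{S_t}\le\sqrt2\,d_{S_n}$ for $t\in I$, on this event
\[
\frac2t\sum_{i\le t}(\eta-f)(X_i)v_t(X_i)
\le2\alpha_t\bigl(2\Delta+\sqrt{6u/n}\bigr)\le4\Delta\alpha_t+\alpha_t^2+6u/n .
\]
Next, put $U_t=(2/t)\sum_{i\le t}\xi_iv_t(X_i)-\alpha_t^2$. Conditionally on the
inputs, Hoeffding's lemma gives
$\E[e^{nU_t}\mid S_n]\le\exp\{n\alpha_t^2(n/(2t)-1)\}\le1$ for $t\in I$. By
Jensen's inequality the same bound holds for the average of the $U_t$. This gives
the fourth event, $|I|^{-1}\sum_{t\in I}U_t\le u/n$.

Combining these bounds with \eqref{eq:loo}, \eqref{eq:tobatch} and
Lemma~\ref{lem:integral}, we find that, with probability at least $1-\delta$,
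\[
L(\hat f)-L^*\le C\max_{t\in I}\psi_t(\cH_{S_t},\Delta)+Cu/n .
\]
For $t\in I$ we have $\cH_{S_t}(\rho)\le\cH_{S_n}(\rho/\sqrt2)$. Hence the
associated radii satisfy $\eps_t\le\sqrt2\,\eps_n$, and a change of variable
gives $\psi_t(\cH_{S_t},\Delta)\le2\psi_n(\cH_{S_n},\Delta)$.
Theorem~\ref{th:oracle} follows.\qed

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
Let $m=n+1$. The last term of \eqref{eq:loo} is at most $2e_K$, so
Lemma~\ref{lem:integral} with $\Delta=1$ gives
$\Lambda\le C(\psi_m(\cH_S,1)+1/m)$ on every sample. For a finite class,
$\psi_m(\cH_S,1)\le2(\log|\F|)/m$. By exchangeability, $\E\Lambda$ equals the
expectation in the lemma.
\end{proof}

\section{Proofs of the lower bounds}\label{sec:prooflower}

\begin{proof}[Proof of Theorem~\ref{th:FH}]
Let $2^{-l-1}<\rho\le2^{-l}$. Deleting the terms with $k>l$ changes $f_\theta$ by
at most $2^{-l}/8<\rho$. The $h_k$ with $k\in\cK$ are distinct powers of 2, so
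the logarithm of the number of truncated functions is at most
$\sum_{k\in\cK,\,k\le l}h_k/2\le h_l\le H(\rho)$. This proves the entropy bound.

\emph{A general inequality.} Let $\cK'\subset\cK$ be finite. Suppose that numbers
$a_k,b_k$, $k\in\cK'$, satisfy
\begin{equation}\label{eq:ab}
0<b_k\le a_k\wedge\frac{2^{-k}}8,\qquad na_k^2\le\frac{h_k}{32},\qquad
\sum_ka_k\le\frac14,\qquad\sum_k(a_k-b_k)^2\le\Delta^2 .
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
V_n^\Delta(\F_H)\ge\sum_{k\in\cK'}\bigl(a_kb_k-a_k^2M_k^{-1/4}\bigr).
\end{equation}
Let $X$ have coordinates $2^{k+3}b_k\sigma_{k,i}$ for $k\in\cK'$, with
independent uniform signs $\sigma_{k,i}$, and let its other coordinates be zero.
The signs are orthonormal functions of $X$. Let $Y$ be Bernoulli with mean
\[
\eta_\theta(X)=\frac12+\sum_{k\in\cK'}a_k\sigma_{k,\theta_k}\in[1/4,3/4].
\]
Since $f_\theta(X)=1/2+\sum_kb_k\sigma_{k,\theta_k}$, we have
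$\|f_\theta-\eta_\theta\|^2=\sum_k(a_k-b_k)^2\le\Delta^2$. Draw the $\theta_k$
independently and uniformly, and let $\mathbf p_k\in\R^{M_k}$ be the posterior
distribution of $\theta_k$. The Bayes risk for estimating $\eta_\theta$ is
$\sum_ka_k^2(1-\E|\mathbf p_k|^2)$. As $a_k^2-(a_k-b_k)^2\ge a_kb_k$, it suffices
to show that $\E|\mathbf p_k|^2\le M_k^{-1/4}$.

By Jensen's inequality, revealing the other coordinates of $\theta$ can only
increase $\E|\mathbf p_k|^2$. Fix them, and let $\E_0$ refer to the law of the
sample when the $k$th term is removed from $\eta_\theta$. Let $\mathcal L_i$ be
the likelihood ratio of the hypothesis $\theta_k=i$ with respect to that law. The
reference mean lies in $[1/4,3/4]$, so
$\E_0\mathcal L_i^2\le(1+16a_k^2/3)^n$. Therefore
\[
\E|\mathbf p_k|^2
=\frac1{M_k}\E_0\frac{\sum_i\mathcal L_i^2}{\sum_i\mathcal L_i}
\le\frac1{M_k}\E_0\max_i\mathcal L_i
\le M_k^{-1/2}e^{8na_k^2/3}\le M_k^{-1/4}.
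\]
The last step uses $8na_k^2/3\le h_k/12\le(\log M_k)/4$. This proves
\eqref{eq:claim}.

\emph{The term $\eps_n^2$.} Take $\rho\in[\eps_n/2,\eps_n]$ with
$n\rho^2\le H(\rho)$, and $l\ge0$ with $\rho/2<2^{-l}\le\rho$. Let $k$ be the
largest element of $\cK$ not exceeding $l$. Then $h_k=h_l\ge n\rho^2/2$. The
choice $\cK'=\{k\}$, $a_k=b_k=\rho/16$ satisfies \eqref{eq:ab} for every
$\Delta$. Since $M_k\ge2$, we obtain
\begin{equation}\label{eq:first}
V_n^\Delta(\F_H)\ge c\,\eps_n^2\ge c/n .
\end{equation}

\emph{The integral.} Assume that $\Delta>0$. Let $\cK'$ consist of the elements
of $\cK$ up to and including the first one with $h_k\ge n\Delta^2$. If there is
no such element, then $\cK$ is finite and we let $\cK'=\cK$. Put
\[
\alpha_k=\min\bigl\{\Delta,\sqrt{h_k/n}\bigr\},\qquad a_k=\alpha_k/20,\qquad
b_k=a_k\wedge(2^{-k}/8).
\]
Apart from the last one, the $\alpha_k$ grow by a factor of at least $\sqrt2$ at
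each step. Hence
\begin{equation}\label{eq:geom}
\sum_{k\in\cK':\ \alpha_k\le t}\alpha_k\le5t\qquad\text{for all }t>0 .
\end{equation}
Taking $t=\Delta$ gives $\sum_ka_k\le\Delta/4$, and \eqref{eq:ab} follows. Also,
$\sum_ka_k^2M_k^{-1/4}\le n^{-1}\sum_kh_k2^{-h_k/8}\le C/n$. Thus
\eqref{eq:claim} and \eqref{eq:first} imply
$\sum_ka_kb_k\le CV_n^\Delta(\F_H)$.

Given $\rho\in(2^{-l},2^{1-l}]$ with $l\ge1$, let $k$ be the largest element of
$\cK'$ not exceeding $l$. Then $H(\rho)<2h_l$, and either $h_k=h_l$ or
$\alpha_k=\Delta$. So $\min\{\Delta,\sqrt{H(\rho)/n}\}\le\sqrt2\,\alpha_k$, and
$\rho\le2^{1-k}$. Consequently,
\[
\int_0^{\eps_n}\min\Bigl\{\Delta,\sqrt{H(\rho)/n}\Bigr\}d\rho
\le\sqrt2\sum_{k\in\cK'}\alpha_k\min\{\eps_n,2^{1-k}\}
\le\sqrt2\Bigl(5\eps_n^2+400\sum_{k\in\cK'}a_kb_k\Bigr).
\]
Here we used \eqref{eq:geom} for the terms with $\alpha_k\le\eps_n$, and
$\min\{\alpha_k,2^{1-k}\}\le20b_k$ for the others. Together with
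\eqref{eq:first}, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fat}]
Let $S=(x_1,\dots,x_N)$ be $\gamma$-shattered, with $N\ge160n/\sqrt\gamma$.
Necessarily $\gamma\le1/4$, and the levels $w_i$ lie in $[1/4,3/4]$.

\emph{Reduction to functions close to the levels.} Let $\rho=\sqrt\gamma/16$, and
take a maximal $\rho$-separated subset of $\{f_\omega\}$ in $d_S$. If it has at
least $2^{N/8}$ elements, then Lemma~\ref{lem:fano} with $\rho'=1/2$ gives
$V_n(\F)\ge W_n(\F)\ge\gamma/2048$, and we are done.

Otherwise, some ball of radius $\rho$ contains $f_\omega$ for more than
$2^{7N/8}$ patterns $\omega$. Since $\sum_{i\le N/4}\binom Ni\le2^{0.82N}$, the
Sauer--Shelah lemma shows that these patterns shatter a set of $m\ge N/4$
coordinates. Relabel them as $1,\dots,m$, and for each $\omega\in\{0,1\}^m$
choose a corresponding $f_\omega$ in the ball. The level $w_i$ lies between
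$f_\omega(x_i)$ and $f_{1-\omega}(x_i)$. Therefore
\begin{equation}\label{eq:close}
\frac1m\sum_{i=1}^m(f_\omega(x_i)-w_i)^2\le\frac Nm(2\rho)^2\le\frac\gamma{16}.
\end{equation}
Set $q=n/m$, so that $q\le\sqrt\gamma/40<1/4$.

\emph{The prior.} Draw independent Bernoulli variables $\omega_i$ with means
$w_i$ and $T_i$ with mean $q$, for $i\le m$. Consider the finite measure
\[
Q=\sum_{i=1}^m\delta_{x_i}\otimes
\Bigl(\frac1m\,\delta_{\omega_i}+\frac{T_i}n\,\mathrm{Ber}(w_i)\Bigr).
\]
We call its two parts \emph{light} and \emph{heavy}. Its total mass satisfies
$|Q|\ge1$ and $\E|Q|=2$. Let $P=Q/|Q|$, and let $w$ be a predictor with
$w(x_i)=w_i$. For a predictor $g$ with $v_i=g(x_i)-w_i$, define its gain by
\[
G(g)=|Q|\,(L(w)-L(g))
=\sum_{i=1}^m\Bigl[\frac2mv_i(\omega_i-w_i)
-\Bigl(\frac1m+\frac{T_i}n\Bigr)v_i^2\Bigr].
\]
For $g=f_\omega$ we have $v_i(\omega_i-w_i)\ge\gamma/4$. Hence
$G(f_\omega)\ge\gamma/2-\Xi$, where $\Xi\ge0$ is the sum of the quadratic terms.
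By \eqref{eq:close} and the independence of $T$ and $\omega$, we have
$\E\Xi\le\gamma/8$.

Let $\bar f$ be any estimator, and let $\bar V\ge0$ be its maximal expected
excess risk. Given $(\omega,T)$, draw a sample from $P$ whose size is Poisson
with mean $2n|Q|$. If the size is at least $n$, let $\hat g$ be $\bar f$ computed
on the first $n$ points. Otherwise let $\hat g=w$. By Chebyshev's inequality, the
first case has conditional probability $\pi\ge1-2n/(n+1)^2\ge1/2$. Thus
\begin{equation}\label{eq:gainlow}
\E G(\hat g)\ge\E\bigl[\pi(\gamma/2-\Xi-|Q|\bar V)\bigr]\ge\gamma/8-2\bar V .
\end{equation}

\emph{The largest possible gain.} We show that $\E G(\hat g)\le100q^2$. Let
$\bk_i$ be the pair of counts of the labels 0 and 1 at $x_i$. By Poisson
splitting, the triples $(\omega_i,T_i,\bk_i)$ are independent. So the posterior
law of $(\omega_i,T_i)$ depends only on $\bk_i$. Drop the term $v_i^2/m$ from the
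gain, and maximize the conditional expectation of the rest over $v_i$. The
expected contribution of $x_i$ is then at most
\begin{equation}\label{eq:cell}
\frac n{m^2}\sum_{\bk}
\frac{\bigl(\E[(\omega_i-w_i)\one\{\bk_i=\bk\}]\bigr)^2}{\Prob(\bk_i=\bk,\,T_i=1)} .
\end{equation}
The numbers of light and heavy observations at $x_i$ are Poisson with means $2q$
and $2T_i$. Let $\cE$ be the event that there is at least one light observation
at $x_i$, so that $\Prob(\cE)\le2q$. Conditionally on $\cE^c$, the variable
$\omega_i$ has mean $w_i$ and is independent of $\bk_i$. Therefore
\[
\bigl|\E[(\omega_i-w_i)\one\{\bk_i=\bk\}]\bigr|\le\Prob(\bk_i=\bk,\,\cE).
\]
The right side vanishes for $\bk=(0,0)$. If the two counts in $\bk$ sum to
$k\ge1$, then
\[
\Prob(\bk_i=\bk,\,\cE,\,T_i=0)\le\frac{(2q)^k}{k!},\qquad
\Prob(\bk_i=\bk,\,T_i=1)\ge q\,e^{-2q}e^{-2}\,\frac{2^k}{k!}\,4^{-k}.
\]
The second bound counts only the outcomes with no light observation. The ratio of
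the two bounds is at most $e^{5/2}(4q)^k/q\le49$. It follows that
$\Prob(\bk_i=\bk,\cE)\le50\,\Prob(\bk_i=\bk,T_i=1)$. So \eqref{eq:cell} is at
most $50(n/m^2)\Prob(\cE)\le100q^2/m$. Summing over $i$ gives
$\E G(\hat g)\le100q^2\le\gamma/16$. Comparing this with \eqref{eq:gainlow}, we
conclude that $\bar V\ge\gamma/32$.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:online}]
By backward induction, each $\Phi_i$ is convex, non-decreasing in every
coordinate, and 1-Lipschitz in the supremum norm. We have
$\chi_i(0,1)\ge\chi_i(0,-1)$ and $\chi_i(1,1)\le\chi_i(1,-1)$ coordinatewise. So
\eqref{eq:equalize} has a solution by the intermediate value theorem. At
$\mu=\hat y_i$ both sides of \eqref{eq:equalize} equal their average, which is at
most $\Phi_{i-1}(R_{i-1})$. Since $\chi_i(\mu,a)$ is affine in $a$, convexity
gives $\Phi_i(R_i)\le\Phi_{i-1}(R_{i-1})$. Thus $\Phi_m(R_m)\le\Phi_0(0)$. The
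identity
\[
(\hat y-y)^2-(g-y)^2+\tfrac12(\hat y-g)^2
=2(y-\hat y)(g-\hat y)-\tfrac12(g-\hat y)^2
\]
shows that the sum in the lemma is the coordinate $(K,g)$ of $R_m$. It remains to
prove that $\Phi_0(0)\le0$.

Unrolling the recursion, we find functions
$\mu_i=\mu_i(\sigma_1,\dots,\sigma_{i-1})$ such that
\[
\Phi_0(0)=\E\max_{(K,g)\in T}
\Bigl\{\sum_{i=1}^m\chi_i(\mu_i,\sigma_i)_{K,g}-15B_K\Bigr\}.
\]
Define
\[
\xi=\max_{g_0\in G_j}\sum_{i=1}^m
\Bigl[2\sigma_i(g_0(x_i)-\mu_i)-\tfrac14(g_0(x_i)-\mu_i)^2\Bigr],\qquad
\zeta_k=\max_{f\in\F}\sum_{i=1}^m\sigma_i(\pi_{k+1}f-\pi_kf)(x_i).
\]
Let $g=\pi_Kf$ and $g_0=\pi_jf$. Then $d_S(g,g_0)\le2e_j$, and
$(g-\mu)^2\ge\frac12(g_0-\mu)^2-(g-g_0)^2$. Since $me_j^2\le2^j$,
\begin{equation}\label{eq:chain}
\sum_{i=1}^m\chi_i(\mu_i,\sigma_i)_{K,g}\le\xi+2\cdot2^j+2\sum_{k=j}^{K-1}\zeta_k .
\end{equation}
The inequality $\cosh x\le e^{x^2/2}$ and successive conditioning give
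$\E e^{\xi/8}\le|G_j|$. Hence $\E\xi\le8\cdot2^j$.

The variable $\zeta_k$ is a maximum of at most $\exp(3\cdot2^k)$ Rademacher sums.
Their coefficient vectors have Euclidean norm at most $s_k=2e_k\sqrt m$, and
$s_k\le2\cdot2^{j/2}$ for $k\ge j$. Hoeffding's inequality and a union bound
give, for $t\ge0$,
\[
\Prob\bigl(\zeta_k>s_k(3\cdot2^{k/2}+t)\bigr)\le e^{-2^k}e^{-t^2/2}.
\]
Therefore
\[
2\sum_{k\ge j}\E\bigl(\zeta_k-3s_k2^{k/2}\bigr)_+
\le8\cdot2^{j/2}\sum_{k\ge0}e^{-2^k}\le5\cdot2^j .
\]
Finally, $2\sum_{k=j}^{K-1}3s_k2^{k/2}=12(B_K-2^j)\le15B_K-15\cdot2^j$.
Substituting these bounds into \eqref{eq:chain} yields
$\Phi_0(0)\le(8+2+5-15)2^j=0$.
\end{proof}

\end{document}
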